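\documentclass[10pt]{amsart}
\usepackage[left=1.3in, right=1.3in, top=1.4in, bottom=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Id}{\mathbb I_2}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[A short proof for the 2D viscosity patch problem]{A short proof of global regularity for 2D Navier-Stokes interfaces with small viscosity contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
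Gancedo and Garc\'ia-Ju\'arez proved that the interface between two viscous incompressible fluids in the plane stays $C^{1+\gamma}$ for all time, $0<\gamma<1$, if the viscosity contrast is small. We give a short, self-contained proof of their theorem, including the construction of the solution and its uniqueness. The main point is to measure H\"older regularity along the level sets of a defining function. The bound for singular integrals then needs no geometry and survives the smoothing of the jump, and one inequality controls both the Lipschitz and the piecewise $C^{1+\gamma}$ norm of the velocity. The density only has to be bounded above and below.
\end{abstract}

\maketitle

\section{Introduction}

Two immiscible viscous fluids filling the plane are described by the inhomogeneous Navier-Stokes equations
\begin{equation}\label{INS}
\rho D_tu=\nabla\cdot(\mu\DD u-P\Id),\qquad \nabla\cdot u=0,\qquad D_t\rho=D_t\mu=0,
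\end{equation}
for the velocity $u$, the pressure $P$, the density $\rho$ and the viscosity $\mu$. Here
$$
D_t=\partial_t+u\cdot\nabla,\qquad (\nabla u)_{ij}=\partial_ju_i,\qquad \DD u=\nabla u+\nabla u^T .
$$
One fluid starts in a bounded domain $D_0$ and the other in $D_0^c=\R^2\setminus\overline{D_0}$. At time $t$ the first occupies $D(t)=X(D_0,t)$, where
\begin{equation}\label{flow}
\partial_tX(y,t)=u(X(y,t),t),\qquad X(y,0)=y.
\end{equation}
Both $\rho$ and $\mu$ may jump across $\partial D(t)$, and the question is whether this curve keeps its regularity.

By a solution we mean a weak solution of finite energy: $\rho$ and $\mu$ are bounded, $u\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ for all $T$, and \eqref{INS} holds in conservative form in the sense of distributions, the momentum equation being tested against divergence-free fields. This formulation encodes the continuity of the velocity and of the normal stress across the interface.

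\subsection{Previous Results}
The question was raised by Lions \cite{Lions}. For constant viscosity it has been answered in several settings; see \cite{LZ,DZ,GG18} for positive densities and \cite{DM19,HSWZ} for vacuum. For a bounded viscosity close to a constant, Desjardins \cite{Des} propagated the $H^1$ regularity of the velocity, and Huang and Paicu \cite{HP} proved decay in time. Recent estimates at this level are in \cite{PW}. Such bounds do not make the velocity Lipschitz.

Paicu and Zhang \cite{PZ} obtained the Lipschitz bound from striated regularity and propagated $H^{5/2}$ interfaces. Gancedo and Garc\'ia-Ju\'arez \cite{GG} then reached $C^{1+\gamma}$ interfaces for all $0<\gamma<1$, with initial velocity in $H^{\gamma+\varepsilon}$. Their proof combines weighted energy estimates and complex interpolation, the decay theorem of \cite{HP}, the geometric lemma of \cite{BC}, and a quantitative H\"older estimate for even singular integrals on patches. That estimate is the subject of a separate paper \cite{GG22}; see also \cite{MOV}. With Luna-Velasco \cite{GGL} they extended the theorem to nonnegative densities on the torus, again using interpolation and estimates in each phase. Liao and Zimmermann \cite{LZi} allow large jumps across $W^{2,2+\epsilon}$ interfaces, under a smallness condition involving the initial velocity.

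\subsection*{Main Result}
We give a simpler proof of the theorem of \cite{GG}, in a slightly more general form. We assume that
$$
0<\rho^m\le\rho_0\le\rho^M,\qquad 0<\mu^m\le\mu_0\le\mu^M,
$$
and write $\|f\|_{\dot C^\gamma_{D}}$ for the sum of the $\gamma$-H\"older seminorms of $f$ on $D$ and on $D^c$.

\begin{thm}\label{main}
Let $0<\gamma<s<1$ and $1<r<2$. Let $D_0\subset\R^2$ be a bounded domain with non self-intersecting boundary of class $C^{1+\gamma}$. Let $\rho_0$ be measurable, let
$$
\mu_0=\mu_0^{in}1_{D_0}+\mu_0^{out}1_{D_0^c},\qquad \mu_0^{in}\in C^\gamma(\overline{D_0}),\quad \mu_0^{out}\in C^\gamma(\R^2\setminus D_0),
$$
and let $u_0\in L^r\cap H^s$ be divergence-free. There is $\delta>0$ such that, if
\begin{equation}\label{small}
\Big\|1-\frac{\mu_0}{\bar\mu}\Big\|_{L^\infty}\le\delta,\qquad \bar\mu=\frac{\mu^m+\mu^M}2,
\end{equation}
then \eqref{INS} has exactly one global solution with these data such that
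\begin{equation}\label{class}
u\in C([0,\infty);H^s),\qquad \nabla u\in L^1(0,\infty;L^\infty).
\end{equation}
It satisfies $\rho(X(y,t),t)=\rho_0(y)$, $\mu(X(y,t),t)=\mu_0(y)$ and $\partial D\in C([0,\infty);C^{1+\gamma})$. For all $t>0$,
\begin{gather}
\|\sqrt\rho u\|_{L^2}^2+\int_0^t\|\sqrt\mu\,\DD u\|_{L^2}^2d\tau\le\|\sqrt{\rho_0}u_0\|_{L^2}^2,\label{est0}\\
t^{1-s}\|\nabla u\|_{L^2}^2+\int_0^t\tau^{1-s}\|\sqrt\rho D_tu\|_{L^2}^2d\tau\le C_0\|u_0\|_{\dot H^s}^2,\label{est1}\\
t^{2-s}\|\sqrt\rho D_tu\|_{L^2}^2+\int_0^t\tau^{2-s}\|\nabla D_tu\|_{L^2}^2d\tau\le C_0\|u_0\|_{\dot H^s}^2,\label{est2}\\
\|u\|_{H^s}+t^{\frac12}\|u\|_{L^\infty}+\int_0^t\big(\|\nabla u\|_{L^\infty}+\|\nabla u\|_{\dot C^\gamma_{D(\tau)}}\big)d\tau\le C.\label{est3}
\end{gather}
The constant $C_0$ depends only on $s$, $\rho^M$, $\bar\mu$ and $\|\sqrt{\rho_0}u_0\|_{L^2}$. The constants $\delta$ and $C$ depend only on $\gamma,s,r,D_0,\rho^m,\rho^M,\bar\mu$ and on upper bounds for $\|u_0\|_{L^r\cap H^s}$, $\|\mu_0^{in}\|_{C^\gamma}$ and $\|\mu_0^{out}\|_{C^\gamma}$.
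\end{thm}

Theorem 1.1 of \cite{GG} follows by taking $s=\gamma+\varepsilon$, $\rho_0$ piecewise $C^\gamma$ and $\mu_0=\tilde\mu(\rho_0)$ with $\tilde\mu$ smooth. In that case $\mu=\tilde\mu(\rho)$ for all time, and $\rho$ stays piecewise $C^\gamma$ because $X$ is bi-Lipschitz. The further conditions imposed there on $r$, on $\varepsilon$ and on $\rho_0$ at infinity are not needed.

The proof rests on a norm that does not deteriorate when the jump is smoothed out. Let $\varphi$ be a smooth real function, constant outside a compact set, and let $h>0$. We call \emph{leaves} the sets
$$
\{\varphi\ge h\},\qquad\{\varphi\le-h\},\qquad\{\varphi=\lambda\}\quad(|\lambda|<h).
$$
Let $[f]_\gamma$ be the H\"older seminorm on $\R^2$, and let $[f]_\varphi\le[f]_\gamma$ be the supremum of $|f(x)-f(y)|/|x-y|^\gamma$ over pairs $x\ne y$ on the same leaf. For a fixed $p\in[2,\infty)$ and a length $\ell>0$, put
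$$
\|f\|_\ell=\|f\|_{L^\infty}+\ell^\gamma[f]_\varphi+\ell^{-2/p}\|f\|_{L^p}.
$$
The geometry enters only through the pair of vector fields
\begin{equation}\label{Z}
Z=(Z_1,Z_2),\qquad Z_1=\nabla^\perp\varphi=(-\partial_2\varphi,\partial_1\varphi),\qquad Z_2=\big((|\varphi|-h)_+,0\big).
\end{equation}

\begin{thm}\label{riesz}
For $L\ge1$ there is $C=C(\gamma,p,L)$ such that, if $L^{-1}\le|Z|\le L$ and $C\ell^\gamma[Z]_\gamma\le1$, then
$$
\|\partial_i\partial_j\Delta^{-1}f\|_\ell\le C\|f\|_\ell\qquad\text{for all } f\in H^\infty=\textstyle\bigcap_kH^k .
$$
\end{thm}

The reason is that $c(\varphi)\nabla^\perp\varphi$ is divergence-free for every bounded Borel function $c$, however rough. Once this is observed, the proof is a version of Chemin's estimate for striated vorticities \cite{Che}; see also \cite{BK}. The use of $\nabla^\perp\varphi$ comes from \cite{BC}, and related partial Schauder estimates for Stokes systems are in \cite{CD}. Theorem \ref{riesz} replaces \cite{GG22}, the geometric lemma and the kernel decompositions of \cite{GG}. Since $C$ does not depend on $h$, it applies uniformly to smooth approximate solutions.

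The other parts of the proof become shorter as well. All weighted energy estimates are reduced to bounds for $\int t^\alpha\|\nabla u\|_{L^2}^2dt$. For $\alpha=-s$ we compare $u$ with a frequency truncation of $u_0$. This avoids the linearized problem and the interpolation theorems of \cite{PZZ,GG,GGL}. For large times any $\alpha>0$ is enough, so a few lines of Schonbek's Fourier splitting \cite{Sch} replace \cite{HP}. The reduction itself uses known ideas: Hoff's estimates for $D_tu$ \cite{Hoff}, the splitting of $\nabla u$ and $P$ from \cite{Des,GG}, and the cancellation $\tr(\nabla u)^3=0$ in the pressure term, observed in \cite{HSWZ}. Uniqueness follows the Lagrangian method of Danchin and Mucha \cite{DM12,DM19}, as in \cite{GG}. We work in the Eulerian frame of one of the two solutions, where the Leray projector takes the place of their lemma on the divergence equation.

\begin{remark}
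In \cite{GG} the velocity is said to belong to $L^1(\R_+;W^{1,\infty})$, and similarly for the piecewise $C^{1+\gamma}$ norm. What is proved there on all of $\R_+$ is the bound for $\nabla u$ in \eqref{est3}. The statement has to be read in this way, because $\|u\|_{L^\infty}$ is in general only locally integrable in time. Indeed, let $\rho=\mu=1$ and $u_0=x^\perp(1+|x|^2)^{-(1+\lambda)/2}$ with $2/r<\lambda<2$. The solution is the circular flow $u=e^{t\Delta}u_0$, and $t^{\lambda/2}u(\sqrt t\,x,t)\to e^{\Delta}(x^\perp|x|^{-1-\lambda})\not\equiv0$ as $t\to\infty$.
\end{remark}

\noindent\textbf{Outline of the paper:} Section \ref{sec:proof} treats existence first and uniqueness second. After smoothing the data, we prove the energy estimates in Steps 1--3 and Theorem \ref{riesz} in Step 4. Step 5 gives the Lipschitz and H\"older bounds together, and Step 6 removes the smoothing.

\section{Proof of Theorem \ref{main}}\label{sec:proof}

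Dividing $\rho$, $\mu$ and $P$ by $\bar\mu$, we may assume $\bar\mu=1$. We write $m=\mu-1$ and $\dot u=D_tu$. We always take $\delta\le\delta_0$, where $\delta_0\le\frac12$ is an absolute constant fixed in Step 3. Let $\PP$ be the Leray projector and $\QQ=I-\PP$. Let $\Pi_R$ be the orthogonal projection onto divergence-free fields with Fourier support in $\{|\xi|\le R\}$.

We use the $L^q$ boundedness of the Riesz transforms and the inequalities of Bernstein, Gagliardo-Nirenberg, Morrey and Hardy. We also use Korn's identity $\frac12\|\DD z\|_{L^2}^2=\|\nabla z\|_{L^2}^2+\|\nabla\cdot z\|_{L^2}^2$. The only other tool is the div-curl inequality \cite{CLMS}: if $\nabla\pi,\nabla f\in L^2(\R^2)$ and $\psi\in C_c^\infty(\R^2)$, then
\begin{equation}\label{wente}
\Big|\int\pi\,\nabla^\perp f\cdot\nabla\psi\,dx\Big|\le C\|\nabla\pi\|_{L^2}\|\nabla f\|_{L^2}\|\nabla\psi\|_{L^2}.
\end{equation}

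\subsection{Existence}
We start from the local theory for smooth data. It is classical, and we include the argument so as to have exactly the statement we need.

\begin{lemma}\label{local}
Let $\rho_0,\mu_0$ be smooth, positive and constant outside a compact set, and let $u_0\in H^\infty$ be divergence-free. Then \eqref{INS} has a solution with $u,\nabla P,\nabla\rho,\nabla\mu\in C^\infty([0,T^*);H^\infty)$, where either $T^*=\infty$ or
\begin{equation}\label{blowup}
\sup_{t<T^*}\|(u,\nabla\rho,\nabla\mu)\|_{L^\infty}+\int_0^{T^*}\big(\|\nabla u\|_{L^\infty}^2+\|u_t\|_{L^2\cap L^4}^2\big)dt=\infty .
\end{equation}
\end{lemma}

\begin{proof}
Let $f=\nabla\cdot(\mu\DD u)-\rho u\cdot\nabla u$. We solve $\Pi_R(\rho u_t)=\Pi_Rf$ for $u=\Pi_Ru$, with $u(0)=\Pi_Ru_0$ and with $\rho,\mu$ transported by $u$. On the range of $\Pi_R$ all Sobolev norms are equivalent and $\Pi_R\rho$ is coercive. Also $(\rho,\mu)\in L^\infty$ is a locally Lipschitz function of $u$. Picard iteration and the energy identity therefore give a global solution. For $k\ge3$ let
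$$
N_k=1+\|u\|_{L^2}^2+\|(\nabla\rho,\nabla\mu)\|_{H^{k-1}}^2+\sum_{|\alpha|<k}\|\sqrt\mu\,\DD\partial^\alpha u\|_{L^2}^2 .
$$
Applying $\partial^\alpha$, $|\alpha|<k$, and testing with $\partial^\alpha u_t$, we get
\begin{gather*}
\|\sqrt\rho\,\partial^\alpha u_t\|_{L^2}^2+\frac14\frac d{dt}\|\sqrt\mu\,\DD\partial^\alpha u\|_{L^2}^2=\int\Big(f_\alpha\cdot\partial^\alpha u_t-\frac14(u\cdot\nabla\mu)|\DD\partial^\alpha u|^2\Big)dx,\\
f_\alpha=\nabla\cdot[\partial^\alpha,\mu]\DD u-\partial^\alpha(\rho u\cdot\nabla u)-[\partial^\alpha,\rho]u_t .
\end{gather*}
By Gagliardo-Nirenberg, for $i+j\le n$ and $(q_1,q_2)=(2,\infty)$ or $(4,4)$,
$$
\|\nabla^ia\,\nabla^jb\|_{L^2}\le C\big(\|a\|_{L^\infty}\|b\|_{H^n}+\|a\|_{W^{n,q_1}}\|b\|_{L^{q_2}}\big).
$$
Hence, with constants depending on $k$, the bounds of $\rho,\mu$ and $\|(u,\nabla\rho,\nabla\mu)\|_{L^\infty}$,
$$
\|f_\alpha\|_{L^2}\le C(1+\|\nabla u\|_{L^\infty}+\|u_t\|_{L^4})N_k^{1/2}+C\|u_t\|_{H^{k-2}},
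$$
and the transport equations give $\frac d{dt}\|(\nabla\rho,\nabla\mu)\|_{H^{k-1}}^2\le C(1+\|\nabla u\|_{L^\infty})N_k$. We sum in $\alpha$ and interpolate $H^{k-2}$ between $L^2$ and $H^{k-1}$ to obtain
\begin{equation}\label{tame}
N_k'\le C\big(1+\|\nabla u\|_{L^\infty}^2+\|u_t\|_{L^2\cap L^4}^2\big)N_k .
\end{equation}
Testing with $u_t$ and $\Delta u_t$ gives $\|u_t\|_{H^1}\le C\|f\|_{H^1}$, so the coefficient of $N_k$ in \eqref{tame} is bounded in terms of $N_3$. Thus all $N_k$ are bounded uniformly in $R$, on a time interval determined by a bound for $N_3(0)$. By Arzel\`a-Ascoli we obtain a solution of \eqref{INS} as $R\to\infty$. It is smooth in time, by the transport equations and $u_t=(\PP\rho)^{-1}\PP f$, because $\PP\rho$ is invertible on the divergence-free fields of each $H^k$. It can be continued as long as $N_3$ stays bounded. Since it satisfies \eqref{tame} too, Gr\"onwall's lemma gives \eqref{blowup}.
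\end{proof}

We now smooth the data of Theorem \ref{main}. Choose $\varphi_0\in C^{1+\gamma}(\R^2)$, constant outside a compact set, positive in $D_0$, negative in $D_0^c$, and with $|\varphi_0|+|\nabla\varphi_0|\ge3$. Let $\varphi_0^n$ and $u_0^n$ be standard mollifications of $\varphi_0$ and $u_0$. Let $\rho_0^n$ be smooth, constant outside a compact set, with values in $[\rho^m,\rho^M]$ and converging a.e.\ to $\rho_0$.

Extend $\mu_0^{in}-1$ and $\mu_0^{out}-1$ to $\R^2$ with the same H\"older seminorms and with values in $[-\delta,\delta]$. Mollify them and cut them off at $|x|\sim n$, which gives $m_n^{in},m_n^{out}\in C_c^\infty$. Fix a smooth $H:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put
$$
\mu_0^n=1+H(n\varphi_0^n)\,m_n^{in}+\big(1-H(n\varphi_0^n)\big)\,m_n^{out}.
$$
Then $\mu_0^n\to\mu_0$ a.e. We take $h=1/n$, so that $H(n\varphi_0^n)$ is constant on each leaf of $\varphi_0^n$. For large $n$,
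\begin{equation}\label{data}
|\mu_0^n-1|\le\delta,\qquad[\mu_0^n]_{\varphi_0^n}+\|\varphi_0^n\|_{C^{1+\gamma}}\le C,\qquad|\nabla\varphi_0^n|+(|\varphi_0^n|-h)_+\ge1 .
\end{equation}

In Steps 1--5 we drop the index $n$ and work with the solution of Lemma \ref{local} on $[0,T^*)$. Constants depend only on the quantities listed in Theorem \ref{main}, and never on $n$, $T^*$ or $\delta$. We set
$$
E_0=\|\sqrt\rho u\|_{L^2}^2,\qquad E_1=\|\sqrt\mu\,\DD u\|_{L^2}^2,\qquad E_2=\|\sqrt\rho\,\dot u\|_{L^2}^2,\qquad E_3=\|\nabla\dot u\|_{L^2}^2,
$$
and note that $E_1$ is comparable to $\|\nabla u\|_{L^2}^2$.

\vspace{0.3cm}
\noindent\textbf{Step 1:} $\sqrt\rho u\in L^\infty(0,T^*;L^2)$, $\ t^{-\frac s2}\nabla u\in L^2(0,T^*;L^2)$
\vspace{0.3cm}

Testing the momentum equation with $u$ gives
\begin{equation}\label{energy}
E_0'+E_1=0 .
\end{equation}
Now fix $t$, and let $R=t^{-1/2}$ and $a=\Pi_Ru_0$. Then
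$$
\|u_0-a\|_{L^2}^2+t\|\nabla a\|_{L^2}^2=\int\min\{1,t|\xi|^2\}|\hat u_0|^2d\xi=:\Theta(t),
$$
and $t\|\nabla a\|_{L^\infty}^2\le C\|\nabla a\|_{L^2}^2$ by Bernstein's inequality. Testing with $u-a$, we find that $y(\tau)=\|\sqrt\rho(u-a)\|_{L^2}^2(\tau)$ satisfies
$$
y'+E_1=\int\mu\DD u:\DD a\,dx-2\int\rho(u-a)\cdot(u\cdot\nabla a)\,dx\le\frac{E_1}2+\frac yt+C(1+E_0)\|\nabla a\|_{L^2}^2 .
$$
Gr\"onwall's lemma on $[0,t]$ yields
\begin{equation}\label{Kfun}
\|\sqrt\rho\,(u-\Pi_{t^{-1/2}}u_0)\|_{L^2}^2(t)+\int_0^tE_1d\tau\le C_0\Theta(t).
\end{equation}
Since $\tau^{-s}=s\int_\tau^\infty t^{-s-1}dt$ and $\Theta$ is nondecreasing, Fubini's theorem gives
\begin{equation}\label{short}
\int_0^{T^*}\tau^{-s}E_1d\tau\le C_0s\int_0^\infty t^{-s-1}\Theta(t)\,dt=\frac{C_0}{1-s}\|u_0\|_{\dot H^s}^2 .
\end{equation}

\vspace{0.3cm}
\noindent\textbf{Step 2:} $t^{\frac\beta2}\nabla u\in L^2(0,T^*;L^2)$ for some $\beta>0$
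\vspace{0.3cm}

For any $R>0$, splitting $u=\Pi_Ru+(u-\Pi_Ru)$ gives
$$
E_0\le\|\Pi_R(\rho u)\|_{L^2}\|u\|_{L^2}+R^{-1}\|\rho u\|_{L^2}\|\nabla u\|_{L^2},
$$
and so $E_0\le C\|\Pi_R(\rho u)\|_{L^2}^2+CR^{-2}E_1$. Let $\theta=\frac2r-1\in(0,1)$. We have $\partial_t\Pi_R(\rho u)=\Pi_R\nabla\cdot(\mu\DD u-\rho u\otimes u)$, so by Bernstein's inequality
$$
\|\Pi_R(\rho u)\|_{L^2}(t)\le CR^\theta\|u_0\|_{L^r}+CR\int_0^tE_1^{1/2}d\tau+CR^2\int_0^tE_0\,d\tau .
$$
Take $R^2=\kappa/t$ with $0<\kappa\le1$, and write $\mathcal Af=\frac1t\int_0^tf$. As $E_0$ is bounded,
\begin{equation}\label{split}
E_0\le Ct^{-\theta}+C\kappa^{-1}t\big(E_1+(\mathcal AE_1^{1/2})^2\big)+C\kappa^2\mathcal AE_0 .
\end{equation}
For $T<T^*$ and $0<\beta\le\min\{\theta/2,\gamma\}$, let
$$
I=\int_0^Tt^{\beta-1}E_0\,dt,\qquad J=\int_0^Tt^\beta E_1\,dt .
$$
By \eqref{energy}, $J\le\beta I$. Since $\beta\le\frac12$, Hardy's inequalities give $\int_0^Tt^\beta(\mathcal AE_1^{1/2})^2dt\le16J$ and $\int_0^Tt^{\beta-1}\mathcal AE_0\,dt\le2I$. We use $E_0\le C$ for $t\le1$ and \eqref{split} for $t\ge1$, and obtain
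$$
I\le C\beta^{-1}+C(\beta\kappa^{-1}+\kappa^2)I,
$$
with $C$ independent of $\beta$ and $\kappa$. We choose $\kappa=\beta^{1/3}$ and fix $\beta$ so small that the last term is at most $I/2$. Then
\begin{equation}\label{long}
\int_0^{T^*}t^\beta E_1\,dt\le C .
\end{equation}

\vspace{0.3cm}
\noindent\textbf{Step 3:} Weighted bounds for $D_tu$ and $\nabla D_tu$
\vspace{0.3cm}

Applying $\PP$ and $\QQ$ to the momentum equation, we have
\begin{align}
\nabla u&=G-\nabla\Delta^{-1}\PP\nabla\cdot(m\DD u),& G&=\nabla\Delta^{-1}\PP\nabla\cdot(\mu\DD u)=\nabla\Delta^{-1}\PP(\rho\dot u),\label{gradu}\\
P&=P_\mu-\pi,& P_\mu&=\Delta^{-1}\nabla\cdot\nabla\cdot(m\DD u),\qquad\nabla\pi=\QQ(\rho\dot u).\label{press}
\end{align}
Thus $\|G\|_{L^2}^2\le CE_1$ and $\|\nabla G\|_{L^2}^2+\|\nabla\pi\|_{L^2}^2\le CE_2$. We fix $\delta_0$ so that \eqref{gradu} implies $\|\nabla u\|_{L^4}\le2\|G\|_{L^4}$. Then
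\begin{equation}\label{L4}
\|\nabla u\|_{L^4}^4+\|P_\mu\|_{L^4}^4\le C\|G\|_{L^4}^4\le CE_1E_2 .
\end{equation}
The pressure will appear only through $\cB(z)=\int\nabla P\cdot(z\cdot\nabla u)\,dx$. For $z\in C_c^\infty$,
$$
\cB(z)=-\int P\tr(\nabla u\nabla z)\,dx,\qquad\tr(\nabla u\nabla z)=\nabla^\perp u_2\cdot\nabla z_1-\nabla^\perp u_1\cdot\nabla z_2 .
$$
We use \eqref{L4} for $P_\mu$ and \eqref{wente} for $\pi$. By density,
\begin{equation}\label{B}
|\cB(z)|\le C(E_1E_2)^{1/2}\|\nabla z\|_{L^2}\qquad\text{for all }z\in H^1 .
\end{equation}

We have $D_t\nabla u=\nabla\dot u-(\nabla u)^2$. Since $\nabla u$ is a trace-free $2\times2$ matrix, $(\nabla u)^2$ is a multiple of $\Id$. Hence $\DD u:(\nabla u)^2=0$ and $\tr(\nabla u)^3=0$. Testing the momentum equation with $\dot u$ therefore gives
\begin{equation}\label{first}
\tfrac14E_1'+E_2=-\int\nabla P\cdot\dot u\,dx=-\cB(u),\qquad|\cB(u)|\le CE_1E_2^{1/2}.
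\end{equation}
Next we apply $D_t$ to the momentum equation. For a matrix field $A$ we have $D_t\nabla\cdot A=\nabla\cdot(D_tA-A\nabla u^T)$, so
$$
\rho D_t\dot u+D_t\nabla P=\nabla\cdot(\mu\DD\dot u+F),\qquad|F|\le C|\nabla u|^2 .
$$
From $\nabla\cdot\dot u=\tr(\nabla u)^2$ we get
$$
\nabla\cdot D_t\dot u=D_t\tr(\nabla u)^2+\tr(\nabla u\nabla\dot u)=3\tr(\nabla u\nabla\dot u)=3\nabla\cdot(\dot u\cdot\nabla u).
$$
Thus $\int D_t\nabla P\cdot\dot u\,dx=\frac d{dt}\cB(u)-3\cB(\dot u)$. Testing with $\dot u$ and using \eqref{L4} and \eqref{B},
\begin{equation}\label{second}
\frac d{dt}\big(E_2+2\cB(u)\big)+\|\sqrt\mu\,\DD\dot u\|_{L^2}^2=6\cB(\dot u)-2\int F:\nabla\dot u\,dx\le C(E_1E_2E_3)^{1/2}.
\end{equation}
For a large constant $C_*$, the quantity $\mathcal E=E_2+2\cB(u)+C_*E_1^2$ is comparable to $E_2+E_1^2$. By \eqref{first}, \eqref{second} and Young's inequality, there is $c>0$ with
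$$
E_1'+c\,\mathcal E\le CE_1^2,\qquad\mathcal E'+cE_3\le CE_1\mathcal E .
$$
Let $|\alpha|<1$. We multiply these inequalities by $t^{\alpha+1}$ and $t^{\alpha+2}$ respectively, and apply Gr\"onwall's lemma to one after the other, using $\int E_1dt\le E_0(0)$. With $W^2=E_1+tE_2+t^2E_3$, the result is
\begin{equation}\label{weights}
t^{\alpha+1}E_1+t^{\alpha+2}E_2+\int_0^t\tau^\alpha W^2d\tau\le C\int_0^t\tau^\alpha E_1d\tau .
\end{equation}
Here $C$ depends only on $\rho^M$ and $E_0(0)$. For $\alpha=-s$, together with \eqref{short}, this proves \eqref{est1} and \eqref{est2}. For $\alpha=0$, together with \eqref{L4} and \eqref{Kfun}, it gives
\begin{gather}
\|u\|_{L^\infty}^2\le C\|u\|_{L^4}\|\nabla u\|_{L^4}\le C(E_0E_1^2E_2)^{1/4}\le Ct^{-1},\label{sup}\\
\|u(t)-\Pi_{t^{-1/2}}u_0\|_{\dot H^\sigma}^2\le Ct^{-\sigma}\Theta(t),\qquad0\le\sigma\le1,\label{Hs}
\end{gather}
where the cases $\sigma=0,1$ of \eqref{Hs} imply the others.

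Finally, fix $p=4/\beta$ and let
$$
g(t)=\|G\|_{L^\infty}+[G]_\gamma+\|G\|_{L^p}.
$$
The first term is controlled by the other two. By the inequalities of Gagliardo-Nirenberg and Morrey,
\begin{gather*}
\|G\|_{L^p}\le CE_1^{\frac1p}E_2^{\frac12-\frac1p}\le Ct^{\frac\beta4-\frac12}W,\\
[G]_\gamma\le C\|\dot u\|_{L^{2/(1-\gamma)}}\le CE_2^{\frac{1-\gamma}2}E_3^{\frac\gamma2}\le Ct^{-\frac{1+\gamma}2}W .
\end{gather*}
Let $\omega(t)=\max\{t^{1+\gamma-s},t^{1+\beta/2}\}$, so that $\omega\ge t$ and $1/\omega\in L^1(0,\infty)$. We have $\omega g^2\le C(t^{-s}+t^\beta)W^2$. By \eqref{short}, \eqref{long}, \eqref{weights} and Cauchy-Schwarz, there is a constant $M>0$ such that
\begin{equation}\label{g}
\int_0^{T^*}\omega g^2dt\le C,\qquad\int_0^{T^*}g\,dt\le M .
\end{equation}

\vspace{0.3cm}
\noindent\textbf{Step 4:} Singular integrals along the leaves
\vspace{0.3cm}

This step does not use the equations.

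\begin{lemma}\label{tang}
Let $\cT$ be a Fourier multiplier whose symbol is smooth away from the origin and homogeneous of degree $-1$. For real $f\in H^\infty$ and $k=1,2$,
$$
[Z_k\cdot\nabla\cT f]_\gamma\le C\|Z_k\|_{L^\infty}[f]_\varphi+C[Z_k]_\gamma\big(\|f\|_{L^\infty}+\|\nabla\cT f\|_{L^\infty}\big),
$$
where $C$ depends only on $\gamma$ and $\cT$.
\end{lemma}

\begin{proof}
Let $b=\|Z_k\|_{L^\infty}[f]_\varphi+2[Z_k]_\gamma\|f\|_{L^\infty}$. We claim that for each $x$ there is a bounded divergence-free field $\zeta$ such that
\begin{equation}\label{claim}
|Z_k(x)f(y)-\zeta(y)|\le b|x-y|^\gamma\qquad\text{for all }y .
\end{equation}
For $k=1$, define on the range of $\varphi$
$$
c(\lambda)=\inf\{f(y)+[f]_\varphi|x-y|^\gamma:\ \varphi(y)=\lambda\}.
$$
This function is bounded, because all level sets meet a fixed ball. It is Borel, because each set $\{c<a\}$ is the image of an open set under $\varphi$, hence $\sigma$-compact. Each level set lies in one leaf, so the triangle inequality gives $|f(y)-c(\varphi(y))|\le[f]_\varphi|x-y|^\gamma$. The field $\zeta=c(\varphi)\nabla^\perp\varphi$ is the perpendicular gradient of a Lipschitz function of $\varphi$, so it is divergence-free. Then \eqref{claim} follows from
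$$
Z_1(x)f(y)-\zeta(y)=(Z_1(x)-Z_1(y))f(y)+Z_1(y)\big(f(y)-c(\varphi(y))\big).
$$
For $k=2$, take the constant field $\zeta=Z_2(x)f(x)$. If $x$ and $y$ are on the same leaf, \eqref{claim} is clear. Otherwise $Z_2$ vanishes somewhere on the segment $[x,y]$, so $|Z_2(x)|\le[Z_2]_\gamma|x-y|^\gamma$ and \eqref{claim} holds again.

Let $U=\nabla\cT f=\sum_{j\in\mathbb Z}U_j$ be the Littlewood-Paley decomposition, which converges uniformly because $\hat U\in L^1$. We have $U_j=4^j(\nabla\psi)(2^j\cdot)*f$ for a fixed Schwartz function $\psi$. The kernel is a gradient, so it annihilates $\zeta$:
$$
Z_k(x)\cdot U_j(x')=4^j\int\nabla\psi(2^j(x'-y))\cdot\big(Z_k(x)f(y)-\zeta(y)\big)dy .
$$
By \eqref{claim} and the mean value theorem, for $|x-x'|\le2^{-j}$,
$$
|Z_k(x)\cdot U_j(x)|\le Cb\,2^{-j\gamma},\qquad|Z_k(x)\cdot(U_j(x)-U_j(x'))|\le Cb\,2^{j(1-\gamma)}|x-x'| .
$$
Given $x\ne x'$, choose $j_0$ with $2^{-j_0-1}<|x-x'|\le2^{-j_0}$, and write
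\begin{align*}
(Z_k\cdot U)(x)-(Z_k\cdot U)(x')={}&\sum_{j>j_0}\big((Z_k\cdot U_j)(x)-(Z_k\cdot U_j)(x')\big)\\
&+\sum_{j\le j_0}Z_k(x)\cdot(U_j(x)-U_j(x'))\\
&+(Z_k(x)-Z_k(x'))\cdot\sum_{j\le j_0}U_j(x').
\end{align*}
The first two sums are at most $Cb|x-x'|^\gamma$. The last term is at most $C[Z_k]_\gamma\|U\|_{L^\infty}|x-x'|^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
We use two elementary inequalities,
\begin{equation}\label{alg}
\|af\|_\ell\le\big(\|a\|_{L^\infty}+\ell^\gamma[a]_\varphi\big)\|f\|_\ell,\qquad\|f\|_\ell\le2\ell^\gamma[f]_\gamma+2\ell^{-2/p}\|f\|_{L^p}.
\end{equation}
The second follows by comparing $f$ with its averages on balls of radius $\ell$.

Identify $\R^2$ with $\mathbb C$, and let $\partial=\frac12(\partial_1-i\partial_2)$ and $\cT=\bar\partial^{-1}$. The Beurling transform is
$$
S=\partial\cT=(\partial_1^2-\partial_2^2-2i\partial_1\partial_2)\Delta^{-1}.
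$$
For real $f$, each $\partial_i\partial_j\Delta^{-1}f$ is a linear combination of $f$, $\operatorname{Re}Sf$ and $\operatorname{Im}Sf$, so it suffices to bound $Sf$. Since $Z_k\cdot\nabla=Z_k\partial+\bar Z_k\bar\partial$,
$$
w_k:=Z_k\cdot\nabla\cT f=Z_kSf+\bar Z_kf,\qquad\text{and so}\qquad Sf=\sum_{k=1}^2\frac{\bar Z_k}{|Z|^2}\,(w_k-\bar Z_kf).
$$
Let $\eta=\ell^\gamma[Z]_\gamma\le1$. By \eqref{alg}, Lemma \ref{tang} and the $L^p$ boundedness of $S$,
$$
\|Sf\|_\ell\le C\|f\|_\ell+C\sum_{k=1}^2\big(\ell^\gamma[w_k]_\gamma+\ell^{-2/p}\|w_k\|_{L^p}\big)\le C\|f\|_\ell+C\eta\|Sf\|_{L^\infty}.
$$
The last term is finite, and it is absorbed by the left side when $\eta$ is small.
\end{proof}

\vspace{0.1cm}
\noindent\textbf{Step 5:} $\|\nabla u\|_{L^\infty}+[\nabla u]_\varphi\in L^1(0,T^*)$
\vspace{0.3cm}

Let $\varphi=\varphi_0\circ X^{-1}$ and define $Z$ by \eqref{Z}. For a constant $\Lambda\ge1$ to be chosen, put
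$$
V(t)=\int_0^t\|\nabla u\|_{L^\infty}d\tau,\qquad K(t)=1+[Z_1(t)]_\gamma,\qquad\ell(t)=(\Lambda K(t))^{-1/\gamma}.
$$
These functions are continuous. We work on an interval $[0,T]$ on which
\begin{equation}\label{boot}
V\le3M\qquad\text{and}\qquad\delta\le\ell^\gamma .
\end{equation}
The constants $C$ below may depend on $M$, but not on $\Lambda$ or $K$.

The flow between any two times in $[0,T]$ maps leaves to leaves and has Lipschitz constant at most $e^{3M}$. Moreover $D_tm=0$, $D_tZ_2=0$ and $D_tZ_1=Z_1\cdot\nabla u$. Integrating along trajectories and using \eqref{data}, we get
\begin{equation}\label{transport}
C^{-1}\le|Z|\le C,\qquad[m]_\varphi+[Z_2]_\gamma\le C,\qquad K(t)\le C+C\int_0^t[Z_1\cdot\nabla u]_\gamma\,d\tau .
\end{equation}
In particular $\ell^\gamma[Z]_\gamma\le C/\Lambda$, so Theorem \ref{riesz} applies if $\Lambda$ is large. The operators acting on $m\DD u$ in \eqref{gradu} and \eqref{press} have entries that are polynomials in the $\partial_i\partial_j\Delta^{-1}$. Therefore the finite quantity
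$$
\mathcal N=\|m\DD u\|_\ell+\|\nabla u-G\|_\ell+\|P_\mu\|_\ell
$$
satisfies, by \eqref{alg} and \eqref{boot},
$$
\mathcal N\le C\|m\DD u\|_\ell\le C(\delta+\ell^\gamma)\|\nabla u\|_\ell\le C\ell^\gamma\big(\mathcal N+\ell^{-2/p}g\big)\le C\Lambda^{-1/2}(\mathcal N+g).
$$
In the last inequality we used $2/p=\beta/2\le\gamma/2$. We fix $\Lambda$ so large that this gives $\mathcal N\le g$. Then
\begin{equation}\label{lip}
\|\nabla u\|_{L^\infty}+\|P_\mu\|_{L^\infty}\le2g,\qquad[\nabla u]_\varphi+[m\DD u]_\varphi\le2\Lambda Kg .
\end{equation}

Each row of $\nabla u-G$ is a sum of terms $\nabla\cT f$ as in Lemma \ref{tang}, with $f$ an entry of $m\DD u$. For each of them $\|f\|_{L^\infty}+\|\nabla\cT f\|_{L^\infty}\le C\mathcal N\le Cg$, by Theorem \ref{riesz}. Hence
$$
[Z_1\cdot\nabla u]_\gamma\le[GZ_1]_\gamma+C[m\DD u]_\varphi+CKg\le C\Lambda Kg .
$$
By \eqref{g}, \eqref{transport}, \eqref{lip} and Gr\"onwall's lemma,
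\begin{equation}\label{closed}
V\le2M,\qquad K\le K^*:=Ce^{C\Lambda M}\qquad\text{on }[0,T].
\end{equation}
We now choose
$$
\delta=\min\{\delta_0,(2\Lambda K^*)^{-1}\}.
$$
Then both inequalities in \eqref{boot} are strict at $t=0$, and by \eqref{closed} they are strict on every interval $[0,T]$ on which they hold. By continuity, \eqref{lip} and \eqref{closed} hold on all of $[0,T^*)$.

\vspace{0.3cm}
\noindent\textbf{Step 6:} Passing to the limit
\vspace{0.3cm}

Suppose that $T^*<\infty$. By \eqref{closed}, $\nabla\rho$ and $\nabla\mu$ stay bounded. On $(T^*/2,T^*)$, the velocity is bounded by \eqref{sup}, and $\|\nabla u\|_{L^\infty}$ is square integrable by \eqref{g} and \eqref{lip}. So is the $L^2\cap L^4$ norm of $u_t=\dot u-u\cdot\nabla u$, by \eqref{L4} and \eqref{weights}. This contradicts \eqref{blowup}, so $T^*=\infty$.

We restore the index $n$. For $t\ge t_0>0$, Step 3 bounds $u^n$ in $H^1\cap W^{1,4}$ and $u^n_t$ in $L^2$. A subsequence therefore converges to some $u$, locally uniformly in $\R^2\times(0,\infty)$ and weakly in $H^1$ for each $t>0$. From now on let $g=\liminf g^n$. It satisfies \eqref{g} by Fatou's lemma, and $\|\nabla u\|_{L^\infty}\le2g$.

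By \eqref{sup}, \eqref{closed} and Gr\"onwall's lemma, the flows $X^n$ and their inverses converge locally uniformly to the flow $X$ of $u$ and its inverse. All these maps preserve measure. Hence, for each $t$, $\rho^n$ and $\mu^n$ converge boundedly in $L^1_{loc}$ to $\rho=\rho_0\circ X^{-1}$ and $\mu=\mu_0\circ X^{-1}$. It follows that $(u,\rho,\mu)$ is a solution with the given data, that $\dot u^n\rightharpoonup\dot u$ and $P^n_\mu(t)\rightharpoonup P_\mu(t)$, and that \eqref{press} still holds.

The bounds \eqref{est0}--\eqref{est2}, \eqref{sup} and \eqref{Hs} pass to the limit by lower semicontinuity, after modifying $D_tu$ on a null set of times. For $t>0$, $u$ is locally Lipschitz in $L^2$ and locally bounded in $H^1$, hence continuous in $H^s$. We have $t^{-s}\Theta(t)\le\|u_0\|_{\dot H^s}^2$, and $t^{-s}\Theta(t)\to0$ as $t\to0$ by dominated convergence. So \eqref{est0} and \eqref{Hs} show that $u$ is bounded in $H^s$ and continuous at $t=0$.

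Since $\varphi^n\to\varphi_0\circ X^{-1}$ locally uniformly and $h=1/n\to0$, a compact subset of $D(t)$, or of $D(t)^c$, lies in a single leaf of $\varphi^n(t)$ for large $n$. Thus \eqref{lip} and \eqref{closed} give
\begin{equation}\label{final}
\|\nabla u\|_{L^\infty}+\|P_\mu\|_{L^\infty}+\|\nabla u\|_{\dot C^\gamma_{D(t)}}\le Cg(t),
\end{equation}
which completes \eqref{est3}.

Finally, in $D_0$ we have $\partial_t\nabla X=(\nabla u\circ X)\nabla X$, with $\|\nabla u\circ X\|_{C^\gamma(D_0)}\le Cg$. By Gr\"onwall's lemma,
$$
\|\nabla X(t_2)-\nabla X(t_1)\|_{C^\gamma(D_0)}\le C\int_{t_1}^{t_2}g\,dt,\qquad t_1<t_2,
$$
so $X\in C([0,\infty);C^{1+\gamma}(\overline{D_0}))$. Compose $X$ with a regular $C^{1+\gamma}$ parametrization of $\partial D_0$. As $X$ is uniformly bi-Lipschitz, the result is a regular parametrization of $\partial D(t)$ without self-intersections, and it is continuous in time with values in $C^{1+\gamma}$. \qed

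\subsection{Uniqueness}
Let $(u,\rho,\mu)$ be the solution just constructed. Let $(v,\varrho,\nu)$ be any solution with the same data such that $v\in C([0,T];L^2)$ and $\nabla v\in L^1(0,T;L^\infty)$ for all $T$. This includes the class \eqref{class}. If $Y$ is the flow of $v$, then $\varrho=\rho_0\circ Y^{-1}$ and $\nu=\mu_0\circ Y^{-1}$.

We write $L^a_TL^b=L^a(0,T;L^b)$ and $\cD=\partial_t+v\cdot\nabla$, so that $(\cD f)\circ Y=\partial_t(f\circ Y)$. As a distribution, $\varrho\cD f$ means $\partial_t(\varrho f)+\nabla\cdot(\varrho f\otimes v)$. We first record an energy identity.

\begin{lemma}\label{enid}
Let $z\in C([0,T];L^2)\cap L^2_TH^1$ be divergence-free. Suppose that $\varrho\cD z=f$ up to a gradient, with $f\in L^2_TH^{-1}+L^{4/3}_TL^{4/3}+L^1_TL^2$. Then, for $t\le T$,
$$
\|\sqrt\varrho z\|_{L^2}^2\Big|_0^t=2\int_0^t\langle f,z\rangle\,d\tau .
$$
\end{lemma}

\begin{proof}
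Let $z^i=z(t_i)$, $i=1,2$. On $[t_1,t_2]$, test the equation with $z^1+z^2$ and the transport equation for $\varrho$ with $z^1\cdot z^2$. Subtracting,
$$
\|\sqrt\varrho z\|_{L^2}^2\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\Big(\langle f,z^1+z^2\rangle+\int\varrho\big(z\cdot(v\cdot\nabla)(z^1+z^2)-v\cdot\nabla(z^1\cdot z^2)\big)dx\Big)d\tau .
$$
Put $t_2=t_1+\epsilon$, divide by $\epsilon$, integrate in $t_1\in(0,t-\epsilon)$ and let $\epsilon\to0$. Since $v,z\in L^4_TL^4$ and $\nabla z\in L^2_TL^2$, the two cubic terms have the same limit $2\iint\varrho z\cdot(v\cdot\nabla z)$, and they cancel.
\end{proof}

Besides \eqref{final}, we use only the following bounds for $u$, valid for every finite $T$:
\begin{equation}\label{strong}
t^{\frac12}g\in L^2(0,T),\qquad t^{\frac12}u\in L^\infty_TL^\infty,\qquad u\in L^4_TL^4,\qquad t^{\frac12}\dot u\in L^{4/3}_TL^4 .
\end{equation}
The first three follow from \eqref{g}, \eqref{sup} and \eqref{est0}. For the last, $t^{1/2}\|\dot u\|_{L^4}\le Ct^{\frac s2-\frac14}(t^{-\frac s2}W)$ is the product of a function in $L^4(0,T)$ and one in $L^2(0,T)$. Below, $T\le1$ and $c(T)$ denotes quantities that tend to $0$ with $T$.

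We carry $u$ over to the trajectories of $v$. The map $\Phi=X\circ Y^{-1}$ is bi-Lipschitz, with $\det\nabla\Phi=1$. Write $f^\sharp=f\circ\Phi$. Then $\rho^\sharp=\varrho$, $\mu^\sharp=\nu$ and $\cD u^\sharp=\dot u^\sharp$. Put
$$
w=v-u^\sharp,\qquad B=\nabla\Phi-\Id,\qquad N=\|\nabla w\|_{L^2_TL^2}<\infty .
$$
We have $w\in C([0,T];L^2)$ and $w(0)=0$, and we want to show that $N=0$. Differentiating $\cD\Phi=u^\sharp$ in space, and then integrating along $Y$ from $B(0)=0$, we get
\begin{equation}\label{Beq}
\cD B=-\nabla w-B\nabla v,\qquad\|B(t)\|_{L^2}\le Ct^{\frac12}N .
\end{equation}
For $2\times2$ matrices the adjugate is linear, so $(\nabla\Phi)^{-1}=\Id+\adj B$. The chain rule and a change of variables give, for vector fields $f$,
\begin{equation}\label{piola}
\nabla(f^\sharp)=(\nabla f)^\sharp(\Id+B),\qquad(\nabla\cdot f)^\sharp=\nabla\cdot\big((\Id+\adj B)f^\sharp\big).
\end{equation}
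We compose $\rho\dot u=\nabla\cdot(\mu\DD u-P_\mu\Id)+\nabla\pi$ with $\Phi$ and subtract the result from the equation for $v$. By \eqref{piola} and \eqref{final}, up to a gradient,
\begin{equation}\label{weq}
\varrho\cD w=\nabla\cdot(\nu\DD w+\Sigma)+B^T(\nabla\pi)^\sharp,\qquad|\Sigma|+|\nabla\cdot w|\le Cg|B| .
\end{equation}
Split $w=z+q$, with $z=\PP w$ and $q=\QQ w$. We have $\|\nabla q\|_{L^2}=\|\nabla\cdot w\|_{L^2}$ and $\|\nabla\pi\|_{L^4}\le C\|\dot u\|_{L^4}$. So \eqref{strong} and \eqref{Beq} yield
\begin{equation}\label{err1}
\|\Sigma\|_{L^2_TL^2}+\|\nabla q\|_{L^2_TL^2}+\|B^T(\nabla\pi)^\sharp\|_{L^{4/3}_TL^{4/3}}\le c(T)N .
\end{equation}

It remains to bound $\cD q$. By \eqref{piola} and $\nabla\cdot u=0$, we have $q=\QQ F$ with $F=(\adj B)u^\sharp$. By \eqref{strong} and \eqref{Beq},
$$
\|F\|_{L^2}\le\|B\|_{L^2}\|u\|_{L^\infty}\le CN,\qquad|\cD F|\le|\nabla w||u^\sharp|+|B||\dot u^\sharp|+|\nabla v||B||u^\sharp| .
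$$
The first two terms in the bound for $\cD F$ have norm at most $c(T)N$ in $L^{4/3}_TL^{4/3}$, and the third in $L^1_TL^2$. Moreover,
$$
\cD q-\QQ\cD F=\PP(v\cdot\nabla\QQ F)-\QQ(v\cdot\nabla\PP F)=-\PP(\nabla v^T\QQ F)-\QQ(\PP F\cdot\nabla v),
$$
because $v\cdot\nabla q+\nabla v^Tq=\nabla(v\cdot q)$ and $v\cdot\nabla\PP F-\PP F\cdot\nabla v$ is divergence-free. The right side has $L^2$ norm at most $C\|\nabla v\|_{L^\infty}N$. Hence
\begin{equation}\label{err2}
\|\cD q\|_{L^{4/3}_TL^{4/3}+L^1_TL^2}\le c(T)N .
\end{equation}

By \eqref{weq}, up to a gradient,
$$
\varrho\cD z=\nabla\cdot(\nu\DD z)+\nabla\cdot(\nu\DD q+\Sigma)+B^T(\nabla\pi)^\sharp-\varrho\cD q,\qquad z(0)=0 .
$$
Let $N_z=\|z\|_{L^\infty_TL^2}+\|\nabla z\|_{L^2_TL^2}$, which controls $\|z\|_{L^4_TL^4}$. Lemma \ref{enid}, \eqref{err1} and \eqref{err2} give $N_z^2\le c(T)NN_z$. Therefore
$$
N\le N_z+\|\nabla q\|_{L^2_TL^2}\le c(T)N,
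$$
and $N=0$ for small $T$. Then $w=0$, so $\partial_t(Y-X)=w\circ Y=0$, and the two solutions agree on $[0,T]$.

The bounds \eqref{strong} remain true when the origin of time is moved to any $t_0>0$. The interval on which the solutions agree is closed, and the same argument extends it beyond any finite endpoint. It is therefore $[0,\infty)$. \qed

\end{document}
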